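\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cu}{{\mathrm{Cu}}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Corona Factorization and the Cuntz semigroup]{A short proof that
the Cuntz semigroup determines the Corona Factorization Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortega, Perera, and R\o rdam proved that the Corona Factorization
Property of a $\sigma$-unital \Cs{} is equivalent to a comparison
property of its Cuntz semigroup. We give a short, direct proof. Both
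implications are read off from one criterion, stated in the Cuntz
semigroup, for a multiplier projection to dominate the unit. The
criterion is proved by functional calculus, and no characterization of
stable \Cs s is needed. We also recover the corresponding theorem for
the strong Corona Factorization Property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Corona Factorization Property comes from the theory of
absorbing extensions; see the work of Elliott and Kucerovsky,
\cite{EK}, and of Kucerovsky and Ng, \cite{KN}. For a \Cs{} $A$ it asks
that all full projections in $\cM(A\otimes\cK)$ be properly infinite.

Ortega, Perera, and R\o rdam discovered that for $\sigma$-unital $A$
this is equivalent to a condition on the order of the Cuntz semigroup
$\Cu(A)$, to which they gave the same name, \cite[Theorem 5.11]{OPR}.
Their proof passes through a third condition, namely that a full
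hereditary subalgebra of $A\otimes \cK$ is stable as soon as one of its
matrix algebras is. It takes ten preparatory results. Each direction
also relies on the characterization of stability due to Hjelmborg and
R\o rdam, \cite{HR}, and on the theorem of Kucerovsky and Ng,
\cite[Theorem 4.2]{KN}, that the third condition is equivalent to the
Corona Factorization Property. For algebras of real rank zero a
parallel result, in terms of projections, is proved in \cite{OPR2}.

The semigroup condition was later reformulated by Robert and R\o rdam,
\cite{RR}, and by Bosa and Petzka, \cite[Section 4]{BP}. The work
closest to ours is that of Bosa, \cite[Lemma 2.3]{Bosa}. Following a
suggestion of Gabe, he deduced from \cite{HR} that $\overline{hAh}$ is
stable precisely when, for each $t>0$, the part of $h$ with spectrum in
$(0,t)$ Cuntz dominates all positive elements of $\overline{hAh}$. A
theorem of Brown, \cite[Theorem 4.23]{Br2}, in turn says that a
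multiplier projection of a stable algebra is equivalent to the unit
precisely when its corner is stable and full.

In this paper we prove the theorem of Ortega, Perera, and R\o rdam
without the detour through stability. A projection $P$ in
$\cM(A\otimes\cK)$ is the support of a positive element $h$ in
$A\otimes\cK$, and we show directly that
$$1 \precsim P\otimes 1_m \iff m\,\cl{h(t-h)_+}=\infty \ \text{ for all } t>0,$$
where $\infty$ is the largest element of $\Cu(A)$. Thus fullness of $P$
(some $m$) and domination of the unit ($m=1$) are tested by the same
formula, and each half of the theorem follows in a few lines. The
formula itself could be extracted from the results of Bosa and Brown
just mentioned. Our contribution is an elementary proof of it, and the
observation that it replaces the rest of the machinery. None of the
results quoted so far is used below. We need only the basic properties
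of Cuntz comparison and textbook facts about multiplier algebras.

Section~\ref{sec:cu} collects those properties and the definitions. The
criterion is established in Section~\ref{sec:proj}. In
Section~\ref{sec:main} we deduce the main theorem and its companion for
ideals, \cite[Theorem 5.13]{OPR}.

\section{Comparability in the Cuntz semigroup} \label{sec:cu}

\noindent Throughout, $A$ is a $\sigma$-unital \Cs, $B=A\otimes\cK$,
and $c$ is a strictly positive element of $B$. We fix isometries
$S_1,S_2,\dots$ in $\cM(B)$ with orthogonal ranges such that $\sum_n
S_nS_n^*=1$ in the strict topology. In particular, $\|bS_n\|\to 0$ for
every $b\in B$. For $T\in\cM(B)$ put
$$T\otimes 1_m=S_1TS_1^*+\cdots+S_mTS_m^*.$$
Approximate units are understood to consist of positive contractions.

For $a,b\in B^+$, the relation $a\precsim b$ means that $r_k^*br_k\to
a$ for some $r_k\in B$. Identifying $a$ and $b$ when $a\precsim
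b\precsim a$ gives the ordered semigroup $\Cu(A)$, with addition
$\cl{a}+\cl{b}=\cl{S_1aS_1^*+S_2bS_2^*}$. One writes $x\ll y$ if each
increasing sequence whose supremum dominates $y$ has a term that
dominates $x$. We shall use the following standard facts, for which see
\cite[Section 2]{Ro:UHF} and \cite{CEI}.
\begin{itemize}
\item[(a)] We have $a\precsim b$ if $a\in\overline{bBb}$, and in
  particular if $a\le\lambda b$ for a scalar $\lambda>0$. Also,
  $\cl{z^*z}=\cl{zz^*}$ for $z\in B$, and $\cl{a+b}=\cl{a}+\cl{b}$ if
  $ab=0$.
\item[(b)] Increasing sequences in $\Cu(A)$ have suprema, and addition
  preserves them. If $a_1\le a_2\le\cdots$ in $B^+$ converges in norm
  to $a$, then $\cl{a}=\sup_n\cl{a_n}$.
\item[(c)] We have $x\ll\cl{a}$ if and only if $x\le\cl{(a-\ep)_+}$ for
  some $\ep>0$.
\end{itemize}
By (a), the class $\infty:=\cl{c}$ is the largest element of $\Cu(A)$.
By (b), it is the only element that dominates $\cl{(c-\ep)_+}$ for all
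$\ep>0$.

\begin{defi}[Ortega, Perera, and R\o rdam]
An increasing sequence $\{x_n\}$ in $\Cu(A)$ is \emph{full} if $y'\ll
y$ in $\Cu(A)$ implies that $y'\le Nx_j$ for some $N$ and $j$.

The semigroup $\Cu(A)$ has the \emph{Corona Factorization Property} if
the following holds for each full sequence $\{x_n\}$, all
$x',y_1,y_2,\dots\in\Cu(A)$, and each positive integer $m$: if $x'\ll
x_1$ and $x_n\le my_n$ for all $n$, then
$$x'\le y_1+\cdots+y_k \quad\text{for some } k.$$
It has the \emph{strong Corona Factorization Property} if the same
holds for each constant sequence $\{x_n\}$, full or not.
\end{defi}

\noindent The strong property implies the other one, as one sees by
replacing each $x_n$ with $x_1$.

For projections in $\cM(B)$, the symbol $\precsim$ denotes Murray--von
Neumann subequivalence. Thus $1\precsim P$ means that $PV=V$ for some
isometry $V$. A projection $P$ is full exactly when $1=\sum_{i=1}^m
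R_i^*PR_i$ for some $m$ and some $R_i\in\cM(B)$, that is, when
$1\precsim P\otimes 1_m$ for some $m$. It is properly infinite exactly
when $P\otimes 1_m\precsim P$ for all $m$. Since $P\otimes 1_m\le 1$, a
full projection $P$ is properly infinite if and only if $1\precsim P$.
So the Corona Factorization Property for $A$ says that
\begin{equation} \label{eq:CFP}
1\precsim P\otimes 1_m \implies 1\precsim P
\end{equation}
for all projections $P\in\cM(B)$ and all positive integers $m$.

\section{Projections in the multiplier algebra} \label{sec:proj}

\noindent Call a projection $P\in\cM(B)$ the \emph{support} of $h\in
B^+$ if $PB=\overline{hB}$. In that case $P\otimes 1_m$ is the support
of $h\otimes 1_m$. Recall that $\overline{zB}=\overline{zz^*B}$ for all
$z\in B$. Taking $z=Pc^{1/2}$, we see that every projection
$P\in\cM(B)$ is the support of $PcP$.

Not every positive element of $B$ has a support in $\cM(B)$, but it
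does have one up to equivalence. This is a special case of Kasparov's
stabilization theorem, \cite{Kas}. We include a proof, which is the
usual construction of a frame transform, cf.\ \cite{FL}.

\begin{lem} \label{lem:support}
For each $b\in B^+$ there is $z\in B$ such that $z^*z=b$ and such that
$zz^*$ has a support in $\cM(B)$.
\end{lem}

\begin{proof}
Regard $B$ and $E=\overline{bB}$ as Hilbert $B$-modules with inner
product $x^*y$. Take an approximate unit $0=e_0\le e_1\le\cdots$ for
$C^*(b)$, put $u_n=(e_n-e_{n-1})^{1/2}$, and define
$$Wx=\sum_{n=1}^\infty S_nu_nx \quad (x\in E), \qquad
W'y=\sum_{n=1}^\infty u_nS_n^*y\quad (y\in B).$$
The element $w=\sum_{k<n\le l}S_nu_n$ satisfies $w^*w=e_l-e_k$. As
$e_nx\to x$ for $x\in E$, the first series converges in norm and
$(Wx)^*(Wx)=x^*x$. The partial sums of the second series are
contractions from $B$ to $E$, and they are eventually constant at each
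point of the dense subspace spanned by the sets $S_nB$. So that series
converges too, and $(Wx)^*y=x^*(W'y)$.

Hence $W\colon E\to B$ is an isometry with adjoint $W'$. It follows
that $P=WW'$ is an adjointable projection on $B$, that is, a projection
in $\cM(B)$, and that $PB=WE$. The element $z=W(b^{1/2})$ satisfies
$z^*z=b$ and $\overline{zz^*B}=\overline{zB}=WE$.
\end{proof}

For $h\in B^+$ and $0\le s<t$ consider the element
$$h_{s,t}=(h-s)_+(t-h)_+\in B^+,$$
which lives on the part of the spectrum of $h$ in $(s,t)$. As $s$
decreases to $0$, it increases and converges in norm to
$h_{0,t}=h(t-h)_+$. If $t_1>t_2>\cdots>0$, then the elements
$h_{t_{n+1},t_n}$ are pairwise orthogonal, and each finite sum of them
is at most $h_{0,t_1}$.

\begin{prop} \label{prop:criterion}
Let $P\in\cM(B)$ be the support of $h\in B^+$, and let $m$ be a
positive integer. The following are equivalent:
\begin{itemize}
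\item[(i)] $1\precsim P\otimes 1_m$.
\item[(ii)] $m\cl{h_{0,t}}=\infty$ for all $t>0$.
\end{itemize}
\end{prop}

\begin{proof}
Since $(h\otimes 1_m)_{0,t}=h_{0,t}\otimes 1_m$, we may replace $P$ and
$h$ with $P\otimes 1_m$ and $h\otimes 1_m$, and so assume that $m=1$.

(i) $\Rightarrow$ (ii). Let $V$ be an isometry with $PV=V$, and let
$t>0$. Since $hV\in B$, we can arrange that $\|hV\|\le t/2$ by
replacing $V$ with $VS_n$ for a large $n$. Then
$$V^*(t-h)_+V\ge t-V^*hV\ge t/2.$$
The element $Vc^{1/2}$ lies in $PB=\overline{h^{1/2}B}$, so it is the
limit of a sequence $h^{1/2}r_k$ with $r_k\in B$. Therefore
$$\tfrac{t}{2}\,c\le c^{1/2}V^*(t-h)_+Vc^{1/2}=\lim_{k\to\infty} r_k^*h_{0,t}r_k,$$
which gives $c\precsim h_{0,t}$.

(ii) $\Rightarrow$ (i). Take an approximate unit $0=e_0\le
e_1\le\cdots$ for $B$ and put $d_n=e_n-e_{n-1}$, so that $\sum_n d_n=1$
strictly. Put $t_1=1$. Given $t_n$, we have $d_n\precsim h_{0,t_n}$ by
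(ii), so there is $r_n\in B$ with $\|r_n^*h_{0,t_n}r_n-d_n\|<2^{-n}$.
Choose $t_{n+1}\in(0,t_n/2)$ so small that
$v_n=(h_{t_{n+1},t_n})^{1/2}r_n$ still satisfies
$$\|v_n^*v_n-d_n\|<2^{-n}.$$
Note that $Pv_n=v_n$, and that $v_i^*v_j=0$ for $i\ne j$.

We claim that $\sum_n v_n$ converges strictly. For
$w=v_{k+1}+\cdots+v_l$ we have
$$w^*w\le e_l-e_k+2^{-k}\le 2, \qquad \|hw\|\le t_{k+1}\|w\|,$$
the latter because $hw=\min(h,t_{k+1})\,w$. Let $k,l\to\infty$. The
first estimate gives $wb\to 0$ for all $b\in B$. The second gives
$bw\to0$ for all $b\in\overline{Bh}=BP$, and hence for all $b\in B$,
since $w=Pw$. This proves the claim.

The sum $V=\sum_n v_n\in\cM(B)$ satisfies $PV=V$. Multiplication is
strictly continuous on bounded sets, so $V^*V-1=\sum_n(v_n^*v_n-d_n)$,
and this element has norm less than $1$. Thus $V(V^*V)^{-1/2}$ is an
isometry whose range projection is below $P$.
\end{proof}

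\begin{rema}
Both devices in this proof are familiar. An isometry that almost
annihilates a given element of $B$ is used, for example, in
\cite[Lemma 2.2]{NW}. Summing orthogonal pieces along a partition of
unity goes back at least to Brown, \cite{Br1}, and it occurs in
\cite[Lemma 5.9]{OPR}. Here the spectral intervals of $h$ provide both
the orthogonality and the strict convergence, and no bound on $\|r_n\|$
is required because $P$ is a projection.
\end{rema}

\section{The Corona Factorization Property} \label{sec:main}

\noindent By Proposition~\ref{prop:criterion}, both sides of
\eqref{eq:CFP} are statements about the classes $\cl{h_{0,t}}$. It
remains to pass between sequences $\{y_n\}$ and positive elements $h$.
In one direction we add up the sequence, and in the other we cut up the
spectrum of $h$.

\begin{theor}[Ortega, Perera, and R\o rdam] \label{thm:main}
A $\sigma$-unital \Cs{} $A$ has the Corona Factorization Property if
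and only if $\Cu(A)$ does.
\end{theor}

\begin{proof}
Suppose that $A$ has the property. Let $\{x_n\}$ be a full sequence,
let $x'\ll x_1$, and let $x_n\le my_n$ for all $n$. Write
$y_n=\cl{b_n}$. After rescaling $b_n$ and conjugating it by $S_n$, we
may assume that $\|b_n\|\le 2^{-n}$ and that the $b_n$ are pairwise
orthogonal. Put $b=\sum_n b_n$. Then $\cl{b}=\sup_k(y_1+\cdots+y_k)$,
so it is enough to prove that $\cl{b}=\infty$.

By Lemma~\ref{lem:support} we can write $b=z^*z$, where $h=zz^*$ has a
support $P\in\cM(B)$. We have $h_{0,t}=z(t-b)_+z^*$, so (a), applied to
$z(t-b)_+^{1/2}$, gives $\cl{h_{0,t}}=\cl{b_{0,t}}$ for all $t>0$.

Let $t,\ep>0$. By fullness, $\cl{(c-\ep)_+}\le Nx_j$ for some $N$ and
$j$, and we may increase $j$ so that $2^{-j}\le t/2$. Then
$$b_{0,t}=\sum_{n=1}^\infty b_n(t-b_n)_+\ge\tfrac{t}{2}\,(b_{j+1}+\cdots+b_{j+N}),$$
and consequently
$$\cl{(c-\ep)_+}\le Nx_j\le m(y_{j+1}+\cdots+y_{j+N})\le
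m\cl{b_{0,t}}=m\cl{h_{0,t}}.$$
Thus $m\cl{h_{0,t}}=\infty$ for all $t>0$.
Proposition~\ref{prop:criterion} gives $1\precsim P\otimes 1_m$, whence
$1\precsim P$ by \eqref{eq:CFP}. The same proposition, now with $m=1$,
yields $\cl{b}\ge\cl{b_{0,1}}=\cl{h_{0,1}}=\infty$.

Suppose conversely that $\Cu(A)$ has the property, and let $P\in\cM(B)$
be a projection with $1\precsim P\otimes 1_m$. Put $h=PcP$, and fix
$t,\ep>0$. The classes $x_n=\cl{(c-\ep/n)_+}$ increase to $\infty$, so
they form a full sequence. Put $t_1=t$. Given $t_n$,
Proposition~\ref{prop:criterion}, together with (b) and (c), shows that
$$x_n\ll\infty=m\cl{h_{0,t_n}}=\sup_{j\ge 2}\, m\cl{h_{t_n/j,\,t_n}}.$$
We can therefore choose $t_{n+1}\in(0,t_n)$ such that $x_n\le my_n$,
where $y_n=\cl{h_{t_{n+1},t_n}}$. Since $\cl{(c-2\ep)_+}\ll x_1$, the
hypothesis provides $k$ with
$$\cl{(c-2\ep)_+}\le y_1+\cdots+y_k
=\cl{h_{t_2,t_1}+\cdots+h_{t_{k+1},t_k}}\le\cl{h_{0,t}}.$$
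As $t$ and $\ep$ were arbitrary, $\cl{h_{0,t}}=\infty$ for all $t>0$.
Hence $1\precsim P$ by Proposition~\ref{prop:criterion}, and
\eqref{eq:CFP} holds.
\end{proof}

\noindent The version for ideals follows as in \cite{OPR}, by cutting
down to the ideal that a given element generates.

\begin{theor}[Ortega, Perera, and R\o rdam] \label{thm:strong}
For a separable \Cs{} $A$, the strong Corona Factorization Property of
$\Cu(A)$ is equivalent to the Corona Factorization Property of all
closed two-sided ideals of $A$.
\end{theor}

\begin{proof}
Each ideal $I$ of $A$ is separable, so Theorem~\ref{thm:main} applies
to it. Moreover, $\Cu(I)$ is an ordered subsemigroup of $\Cu(A)$, and
by (c) the two relations $\ll$ agree on it. The strong property
therefore passes from $\Cu(A)$ to $\Cu(I)$. This proves one
implication.

For the other, let $x'\ll\cl{a}\le m\cl{b_n}$ for all $n$. Let
$J=I\otimes\cK$ be the ideal of $B$ generated by $a$, and let $e$ be a
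strictly positive element of $J$. The constant sequence $\cl{a}$ is
full in $\Cu(I)$, because for $d\in J^+$ and $\ep>0$ the element
$(d-\ep)_+$ is a finite sum of elements $r^*ar$.

For each $n$, the element $a$ is a limit of sums $\sum_{i=1}^m
r_i^*b_nr_i$. Multiplying the $r_i$ on the right by an approximate unit
of $J$, we may take them in $J=\overline{eJ}$, and hence in $eJ$. Thus
$\cl{a}\le m\cl{eb_ne}$ in $\Cu(I)$. Also $x'\in\Cu(I)$, since
$x'\le\cl{a}$. Theorem~\ref{thm:main} for $I$ now gives $k$ such that
$$x'\le\cl{eb_1e}+\cdots+\cl{eb_ke}\le\cl{b_1}+\cdots+\cl{b_k},$$
as required.
\end{proof}

\end{document}
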